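# Particle-hole bound states of dipolar lattice bosons at finite hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the particle-hole bound states of the Mott insulator in the full many-body extended Bose-Hubbard model. The hopping $t$ is small but fixed, the volume tends to infinity, and neither the occupation numbers nor the dipolar tail are truncated. At every integer filling and total momentum, we prove that the excitation energies, measured from the exact continuum edge, lie between those of two hard-core two-body problems with hoppings $(1\pm Ct/U)t$. For nearest-neighbor repulsion, this fixes the number of bound states throughout the Brillouin zone, outside windows of width $O(t^2/U)$ around the thresholds. In one dimension we also obtain the thresholds through second order and show that the two known bound states are not degenerate. With the $1/r^3$ tail, the number of bound states grows as $(V/t)^{d/3}$, with an explicit coefficient.

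## I. Introduction

Polar molecules in an optical lattice are described by Bose-Hubbard models with off-site repulsion [1]. At integer filling and weak hopping they form a Mott insulator. The repulsion then acts as an attraction between an extra particle and a hole, and may bind them into an exciton.

Zhang, Wang, Shen and Liu [2] studied these states at unit filling. They kept the nearest-neighbor repulsion $V$ and projected the Hamiltonian onto configurations with one particle-hole pair. They found two degenerate bound states on the chain and up to four on the square lattice, with analytic thresholds on the zone diagonals. Two-body problems of this type are well understood. In particular, Kornilovitch [3] obtained the square-lattice binding condition at arbitrary momentum, and further counting results are given in Ref. [4].

Less is known without the projection. Excitations of the extended model have been studied numerically [5] and by strong-coupling series [6], and there are formal linked-cluster methods for two-particle spectra [7,8]. The Kirkwood-Thomas method [9] rigorously yields gapped ground states, one-particle bands and scattering states for bounded short-range perturbations [10,11]. Two-particle bound states have been analyzed for cluster operators and high-temperature transfer matrices [12]. To our knowledge, none of these works determines the number of bound states of the Bose-Hubbard Hamiltonian itself.

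There are two obstacles. The neglected hopping terms are extensive and unbounded. Moreover, an error estimate of order $t^2/U$ cannot decide whether a shallow level exists, since the continuum edge moves by that amount. We overcome both by bounding the entire many-body correction by a small multiple of the kinetic energy of the relative motion.

Section II states and proves this comparison. Section III applies it in one and two dimensions and to the dipolar tail. Section IV is a summary.

## II. The particle-hole sector of the many-body model

### A. Model and main theorem

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ odd, and identify displacements with their shortest representatives. Fix an integer filling $n\ge1$ and put $q_x=a_x^\dagger a_x-n$. Up to a constant and a chemical potential, the Hamiltonian is

$$
H=\mathcal E(q)-t\sum_{|x-y|=1}a_x^\dagger a_y,\qquad
\mathcal E(q)=\frac U2|q|^2+\frac12\sum_{x\ne y}v(x-y)q_xq_y, \tag{1}
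$$

where $|q|^2=\sum_xq_x^2$. The potential is even and satisfies $0\le v(x)\le U|x|^{-\alpha}$ for some $\alpha>\max(2,d)$.

Our only other assumption concerns the classical energy. For some $\gamma\in(0,1)$ and all large $L$, every configuration of charge $c=\sum_xq_x\in\{0,\pm1\}$ must obey

$$
\mathcal E(q)\ge\gamma U|q|^2,\qquad
\mathcal E(q)\ge\Big(1-\frac{|c|}2+\gamma\Big)U\quad\text{if }|q|^2\ge3. \tag{2}
$$

This is checked in Sec. III. It allows $v$ to be of order $U$.

Measure energies from the neutral ground state. Let $\omega_1^L(K)\le\omega_2^L(K)\le\cdots$ be the neutral excitation energies at momentum $K$, with the ground state omitted. Let $\omega_p^L(k)$ and $\omega_h^L(k)$ be the lowest energies at momentum $k$ and charge $+1$ and $-1$.

For $\phi\in\ell^2(\mathbb Z^d)$ with $\phi(0)=0$, define

$$
\langle\phi,T_K\phi\rangle=\sum_{i=1}^dt_i\sum_\rho|\phi(\rho+e_i)-\phi(\rho)|^2,\qquad
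t_i=t\,|n+1+ne^{iK_i}|\ \ge t. \tag{3}
$$

Its symbol is $\tau(k)=2\sum_it_i(1-\cos k_i)$. For $n=1$ and nearest-neighbor $v$, the operator $T_K-v$ is the model of Ref. [2], measured from its continuum edge. We write $\mu_j(\cdot)$ for the $j$th min-max value of an operator. Thus $\mu_j(T_K-v)$ is the $j$th negative eigenvalue, or zero if there are fewer than $j$.

**Theorem 1.** *There are $t_0,C>0$, depending only on $d,n,\alpha,\gamma$, such that the following holds for $0<t\le t_0U$. Along any allowed momenta $K_L\to K$, the energies above have limits $\omega_j(K)$, $\omega_p(K)$, $\omega_h(K)$ as $L\to\infty$. Put*

$$
\Omega(K)=\min_k\,[\omega_p(k)+\omega_h(K-k)],\qquad \delta=Ct/U<\tfrac12 .
$$

*Then, for every $K$ and every $j$,*

$$
\mu_j\big((1-\delta)T_K-v\big)\ \le\ \omega_j(K)-\Omega(K)\ \le\ \mu_j\big((1+\delta)T_K-v\big). \tag{4}
$$

*Moreover, $\omega_j(K)=\Omega(K)$ for all but finitely many $j$.*

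So $\Omega(K)$ is the exact continuum edge. The number of bound states is $N(K)=\#\{j:\omega_j(K)<\Omega(K)\}$, and Eq. (4) bounds it from both sides, however shallow the states are.

In the proof we set $U=1$. Take $\sigma=1$ for $d=1$, and fix $0<\sigma<\min(1,\alpha-d)$ for $d\ge2$.

### B. Dressing of the vacuum

Let $H_0$ be $\mathcal E$ with $v$ cut off beyond a range $R$, which will be chosen in Sec. II D. Since $|\mathcal E-H_0|\le\frac12|q|^2\sum_{|x|>R}|x|^{-\alpha}$, the operator $H_0$ satisfies Eq. (2) with $\gamma/2$ once $R$ is large.

We attach the remaining terms to two kinds of bonds:

- A *hopping bond* is an ordered nearest-neighbor pair $b=(x,y)$, with $h_b=-a_x^\dagger a_y$.
- A *far bond* is a pair $b=\{x,y\}$ of length $|b|>R$, with $h_b=q_xq_y$.

On an arbitrary subset $Y\subset\Lambda$, consider

$$
H(\lambda)=H_0+\sum_b\lambda_bh_b,\qquad \|\lambda\|=\max_x\sum_{b\ni x}|\lambda_b|,
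$$

with independent complex couplings. Their physical values are $t$ and $v(x-y)$. We work in the sectors $c=0,\pm1$, which are finite dimensional, and write $\|\cdot\|_1$ for the $\ell^1$ norm in the configuration basis and for the induced operator norm.

Following Refs. [9–11], introduce the creation operators $\hat q=\bigotimes_{x:q_x\ne0}|q_x\rangle\langle0|$. They commute, and a product of two vanishes if their supports meet. For a sum $S=\sum s_q\hat q$ over nonzero neutral configurations, set

$$
\|S\|=\max_x\sum_{q:\,q_x\ne0}|q|^2|s_q| .
$$

**Lemma 1.** *There are $\epsilon,C>0$, independent of $R,Y,L$, with the following property. For $\|\lambda\|<2\epsilon$ there are analytic functions $E(\lambda)$ and $S(\lambda)$, with $\|S\|\le C\|\lambda\|$, such that*

$$
\bar H:=e^{-S}(H-E)e^{S}=H_0+B,\qquad \|B|q\rangle\|_1\le C\|\lambda\|\,|q|^2. \tag{5}
$$

*Proof.* We also write $h_b=q_xq_y$ for the pairs contained in $H_0$, which we call near pairs. For $b$ with ends $x,y$, put $|q|_b^2=q_x^2+q_y^2$. In all cases $h_b|q\rangle$ is a multiple of a basis vector, with coefficient at most $(n+1)(1+|q|_b^2)$ in modulus. Define the symmetric multilinear expressions

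$$
M_b(\hat q^1,\dots,\hat q^k)=[\cdots[h_b,\hat q^1],\dots,\hat q^k]\,|0\rangle .
$$

They vanish unless every support meets $b$. They also vanish for $k\ge5$, because three factors then stand on the same side of $h_b$ and two of these share a site. Expanding the commutators gives

$$
\|M_b(\hat q^1,\dots,\hat q^k)\|_1\le C\prod_i|q^i|_b^2 ,
$$

and all resulting configurations are supported in $b\cup\bigcup_i\operatorname{supp}q^i$.

For any couplings $\zeta_b$ we have

$$
\sum_q|q|_b^2|s_q|\le2\|S\|,\qquad \sum_b|\zeta_b||q|_b^2\le\|\zeta\||q|^2 .
$$

Let $|f|_*=\max_x\sum_{q:q_x\ne0}|f_q|$. The site $x$ in this norm lies either in $b$ or in one of the supports, so

$$
\Big|\sum_b\zeta_bM_b(S_1,\dots,S_k)\Big|_*\le C\|\zeta\|\prod_i\|S_i\|. \tag{6}
$$

The same two inequalities give

$$
\Big\|\sum_b\zeta_bM_b(S,\dots,S,\hat q)\Big\|_1\le C\|\zeta\|\,\|S\|^{k-1}|q|^2, \tag{7}
$$

where $k$ is the total number of arguments.

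The on-site part of $H_0$ has vanishing double commutators with creation operators. Hence $e^{-S}He^S|0\rangle=H_0S|0\rangle+G(S)$, with

$$
G(S)=\sum_b\lambda_b\sum_{k=0}^4\frac{M_b(S^{(k)})}{k!}+\sum_{b\ \rm near}v_b\sum_{k=2}^4\frac{M_b(S^{(k)})}{k!}.
$$

Here $S^{(k)}$ denotes $k$ copies of $S$. We require $s_q=-G(S)_q/H_0(q)$ for $q\ne0$, and set $E=G(S)_0$.

By Eq. (6) and $H_0\ge\gamma|q|^2/2$, this map sends the ball $\|S\|\le r\le1$ into the ball of radius $C(\|\lambda\|+r^2)$. Its Lipschitz constant there is at most $C(\|\lambda\|+r)$. For small $\epsilon$ it is therefore a contraction with $r=2C\|\lambda\|$. The iterates starting from zero are polynomials in $\lambda$, so the fixed point is analytic.

Finally, $\bar H|q\rangle=[e^{-S}He^S,\hat q]|0\rangle$. Thus $B|q\rangle$ is the derivative of $G$ in the direction $\hat q$, and Eq. (7) gives Eq. (5). ∎

### C. Exact effective Hamiltonians

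Consider four bands of $H_0$, labeled $\xi=0,p,h,ph$: the vacuum, one particle, one hole and one pair. Their energies lie in $\{0\}$, $\{\frac12\}$, $\{\frac12\}$ and $[\gamma,1]$. In each charge sector, all other levels are at least $\gamma/2$ above the top of these sets.

Surround each set by a contour at distance $\gamma/4$. On it, $|q|^2/|H_0(q)-z|\le C$. After decreasing $\epsilon$, Eq. (5) gives $\|B(H_0-z)^{-1}\|_1\le\frac12$. The Riesz projections $\bar P^\xi$ of $\bar H$ are therefore analytic, and

$$
\|\bar P^\xi\|_1+\|\bar H\bar P^\xi\|_1\le C .
$$

The projections for $H$ are $P^\xi=e^S\bar P^\xi e^{-S}$. For Hermitian couplings, no eigenvalue crosses a contour along the ray $u\lambda$, $0\le u\le1$. So $E$ is the neutral ground-state energy, and the bands contain the lowest states of their sectors.

We identify the bands with the unperturbed ones by Kato's parallel transport [13] along this ray:

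$$
\dot W^\xi=[\dot P^\xi,P^\xi]W^\xi,\qquad W^\xi(0)=1 .
$$

Here the dot means $d/du$. On $\operatorname{Ran}P^\xi(0)$, the solution is characterized by its initial value, by taking values in $\operatorname{Ran}P^\xi(u)$, and by $P^\xi\dot W^\xi=0$. At $u=1$, define

$$
A^\xi=(W^\xi)^{-1}(H-E)W^\xi\big|_{\operatorname{Ran}P^\xi(0)} .
$$

For the physical couplings on $\Lambda$, $W^\xi$ is unitary and commutes with translations. Then $A^{ph}$ has exactly the lowest neutral excitation energies at each momentum, and $A^p,A^h$ have the eigenvalues $\omega^L_p,\omega^L_h$.

**Lemma 2.** *The matrix elements of $A^\xi$ are analytic for $\|\lambda\|<2\epsilon$. For $\|\lambda\|\le\epsilon$ they are bounded by $C^{|Y|}$.*

*Proof.* Analyticity follows from the differential equation. The operator $\bar W=e^{-S}W$ satisfies

$$
\dot{\bar W}=\Big(\big[\dot{\bar P}+[\dot S,\bar P],\,\bar P\big]-\dot S\Big)\bar W .
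$$

Cauchy's estimate in $u$ gives $\|\dot{\bar P}\|_1\le C$ and $\|\dot S\|_1\le|Y|\,\|\dot S\|\le C|Y|$. Hence $\|\bar W^{\pm1}\|_1\le e^{C|Y|}$. The claim follows from $A=\bar W^{-1}\bar H\bar P\bar W$. ∎

This exponential bound suffices because it will be applied only to individual clusters.

### D. Convergent linked-cluster expansion

Denote the hole position by $x$ and the particle position by $y$. For $x\ne y$ and $x'\ne y'$, define the interaction kernel

$$
I(x',y';x,y)=A^{ph}(x',y';x,y)-A^h(x';x)\delta_{y'y}-\delta_{x'x}A^p(y';y). \tag{8}
$$

Subtracting one-body terms in this way is standard in series expansions [7,8]. We need to prove that the resulting series converges with spatial decay.

Expand a matrix element of $A^p$, $A^h$ or $I$ on $\Lambda$ in monomials $\lambda^m=\prod_b\lambda_b^{m_b}$. Call the initial defect positions *marks*. Let $Y$ consist of the marks and the ends of the hopping bonds of $m$.

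**Lemma 3.** *The coefficient of $\lambda^m$ can be computed in the system restricted to $Y$. It vanishes unless $m$ is* linked*, meaning that all far bonds of $m$ have both ends in $Y$, and that $Y$ is connected by these bonds together with the pairs at distance at most $R$.*

*Proof.* Set all couplings outside $m$ to zero. The configurations supported in $Y$ span a reducing subspace containing the vacuum. On it, a far bond with an end outside $Y$ acts as zero. This proves the first claim and the condition on far bonds.

Now suppose that $Y$ splits into uncoupled nonempty parts $Y_1,Y_2$. For small $\lambda$, ordinary perturbation theory gives $E=E_1+E_2$ and

$$
P^{ph}=P_1^{ph}\otimes P_2^0+P_1^0\otimes P_2^{ph}+P_1^p\otimes P_2^h+P_1^h\otimes P_2^p .
$$

On each summand, the product of the two transports satisfies $P^{ph}\dot W=0$, so it is the transport of the whole system. The same argument applies to $P^p$ and $P^h$. Thus defects in different parts evolve independently, and a part without a defect does not affect $A^\xi$.

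If the marks lie in different parts, then $I=0$. Otherwise one part has no mark and so contains a hopping bond of $m$. The matrix element does not depend on the coupling of that bond, so the coefficient vanishes. ∎

**Proposition 1.** *For the physical couplings and $t\le t_0$,*

$$
\begin{aligned}
A^p(y';y)&=\tfrac12\delta_{y'y}-(n+1)t\,\mathbf 1_{|y'-y|=1}+r^p(y'-y),\\
A^h(x';x)&=\tfrac12\delta_{x'x}-nt\,\mathbf 1_{|x'-x|=1}+r^h(x'-x),\\
I(x',y';x,y)&=-v(y-x)\delta_{x'x}\delta_{y'y}+w(x',y';x,y).
\end{aligned}
$$

*Uniformly in large $L$,*

$$
\sum_x(1+|x|)^2|r^{p,h}(x)|+\sum_{y,x',y'}\big(1+\operatorname{diam}\{0,y,x',y'\}\big)^\sigma|w(x',y';0,y)|\le Ct^2. \tag{9}
$$

*Terms of order three and higher in the hopping contribute at most $Ct^3$ to this sum. The kernels $r^{p,h}$ and $w(\cdot,\cdot\,;0,\cdot)$ converge in $\ell^1$ as $L\to\infty$.*

*Proof.* Without hopping, $H$ is diagonal and $W=1$. To first order in the hopping, $W-1$ is block off-diagonal and $E=0$. Through this order, $A^\xi$ is therefore the projection of $H$ onto the band, which gives the displayed terms. It remains to sum the linked monomials with $k_h\ge2$ hopping factors.

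*Step 1: one coefficient.* Let $\Delta_b$ be the number of bonds of $m$, counted with multiplicity, that share a site with $b$. This count includes $b$ itself. The radii $\epsilon m_b/\Delta_b$ sum to at most $\epsilon$ at each site. By Lemmas 2 and 3 and Cauchy's estimate, the coefficient of $\lambda^m$ is at most

$$
C^{|Y|}\prod_b\frac{(\Delta_b/\epsilon)^{m_b}}{m_b!}.
$$

We have $|Y|\le2k_h+2$, and there are at most $|Y|^2$ final states. Since $m$ is linked,

$$
1+\operatorname{diam}Y\le(1+R)^{|Y|}\prod_{b\ \rm far}(1+|b|)^{m_b}.
$$

A single defect moves by at most $k_h$, because charge is conserved in each connected component of the hopping bonds.

Give $m$ the weight $(1+k_h)^2(1+\operatorname{diam}Y)^\sigma$, which dominates those in Eq. (9). For any $t_*\ge t$, its weighted contribution is at most

$$
C_R\Big(\frac t{t_*}\Big)^{k_h}\prod_b\frac{(\eta_b\Delta_b)^{m_b}}{m_b!}. \tag{10}
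$$

Here $C_R$ denotes constants that may depend on $R$. We have put $\eta_b=C_Rt_*$ for hopping bonds and $\eta_b=(1+|b|)^\sigma|b|^{-\alpha}/\epsilon$ for far bonds.

*Step 2: the sum over clusters.* Replace the sum over $m$ of total degree $k$ by $1/k!$ times a sum over lists $b_1,\dots,b_k$. Call these bonds and the marks *items*. Two items are adjacent if they share a site, or if neither is a far bond and they are within distance $R$. For linked $m$, the resulting graph of items is connected. The sum of $\eta_b$ over all bonds adjacent to a given item is at most

$$
\eta=C_Rt_*+\frac2\epsilon\sum_{|x|>R}(1+|x|)^\sigma|x|^{-\alpha}.
$$

The product $\prod_i\Delta_{b_i}$ counts the maps $f$ of $\{1,\dots,k\}$ into itself for which $b_{f(i)}$ shares a site with $b_i$. Each component of the graph of $f$ contains one cycle. Delete one arrow from each cycle, and extend the remaining forest to a spanning tree of the item graph.

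The map $f$ is determined by this tree, by a subset of its at most $k+1$ edges, and by the deleted arrows. A component of size $s$ allows at most $s^2\le3^s$ choices of deleted arrow. Hence each tree accounts for at most $2\cdot6^k$ maps.

There are at most $(k+2)^k$ labeled trees. Root each at the fixed mark and sum from the leaves inward. Every bond gives a factor at most $\eta$, and the second mark, if present, gives at most $C_R$. The sum of the products in Eq. (10) at degree $k$ is therefore at most

$$
C_R\,\frac{6^k(k+2)^k}{k!}\,\eta^k\le C_R\,e^2(6e\eta)^k .
$$

Since $\sigma<\alpha-d$ and $\epsilon$ is independent of $R$, we can choose first $R$ and then $t_*$ so that $6e\eta\le\frac12$. We also arrange that the physical couplings satisfy $\|\lambda\|\le\epsilon$. The series then converges, and the factor $(t/t_*)^{k_h}$ gives both stated orders in $t$.

Clusters of diameter less than $L/4$ have the same coefficients as on $\mathbb Z^d$. Because of the weight, all other clusters contribute $O(L^{-\sigma})$ in $\ell^1$. This proves convergence. ∎

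### E. Proof of Theorem 1

Proposition 1 shows that $\omega_p$ and $\omega_h$ exist and are $C^2$. Write a pair state as $e^{iK\cdot x}\phi(y-x)$. The limiting effective Hamiltonian at momentum $K$ is

$$
h(K)=\chi\,\varepsilon_K\,\chi-v+w_K .
$$

Here $\chi$ imposes $\phi(0)=0$, the operator $\varepsilon_K$ has symbol $\omega_p(k)+\omega_h(K-k)$, and

$$
w_K(\rho',\rho)=\sum_{x'}e^{-iK\cdot x'}w(x',x'+\rho';0,\rho).
$$

*The kinetic term.* For suitable $k^0$, Eq. (9) gives

$$
\varepsilon_K(k)=1-2\sum_it_i\cos(k_i-k_i^0)+O(t^2)
$$

in the $C^2$ norm. Let $k^*$ be a global minimizer. Since $t_i\ge t$, comparison with the value at $k^0$ gives $|k^*-k^0|=O(t^{1/2})$. The vanishing of the gradient improves this to $O(t)$.

The function $\varepsilon_K(k^*+p)-\Omega(K)-\tau(p)$ thus vanishes with its gradient at $p=0$, and its Hessian is $O(t^2)$ everywhere. Its modulus is at most $Ct^2|p|^2\le Ct\,\tau(p)$ on $[-\pi,\pi]^d$. We shift $k^*$ to zero by a gauge transformation, which does not change $|w_K|$.

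*The interaction term.* Let $D(\phi)=\sum_{i,\rho}|\phi(\rho+e_i)-\phi(\rho)|^2$. The hard core implies

$$
|\phi(\rho)|^2\le C|\rho|^\sigma D(\phi). \tag{11}
$$

For $d=1$ this is the Cauchy-Schwarz inequality. For $d\ge2$, apply that inequality to the Fourier integral for $\phi(\rho)-\phi(0)$. Then use $|e^{ik\cdot\rho}-1|^2\le4(|k||\rho|)^\sigma$ and the integrability of $|k|^{\sigma-2}$.

Equations (9) and (11) give $|\langle\phi,w_K\phi\rangle|\le Ct^2D(\phi)\le Ct\langle\phi,T_K\phi\rangle$. Altogether,

$$
(1-\delta)T_K-v\ \le\ h(K)-\Omega(K)\ \le\ (1+\delta)T_K-v. \tag{12}
$$

By Eq. (11) and $\sum_\rho v(\rho)|\rho|^\sigma<\infty$, the left side is nonnegative on functions vanishing in a sufficiently large ball. So it has finitely many negative eigenvalues.

*The thermodynamic limit.* It remains to show that $\omega_j^L(K_L)\to\mu_j(h(K))$. Identify $\Lambda$ with a centered box in $\mathbb Z^d$. Finitely supported trial functions give $\limsup\omega_j^L(K_L)\le\mu_j(h(K))\le\Omega(K)$.

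Conversely, suppose that $\omega_j^L(K_L)\to\Omega(K)-a$ along a subsequence, with $a>0$. Pass to weak limits of the first $j$ orthonormal eigenvectors. The kinetic operators minus $\Omega(K)$ are bounded, converge strongly, and are bounded below by $-o(1)$. Their quadratic forms are therefore lower semicontinuous along these weak limits. The interaction terms converge in norm to a compact operator.

Every linear combination $\phi$ of the limits with a unit coefficient vector consequently satisfies $\|\phi\|\le1$ and $\langle\phi,(h-\Omega)\phi\rangle\le-a$. The limits are thus linearly independent, and $\mu_j(h)\le\Omega-a$. This proves convergence, and Eq. (12) gives Eq. (4). ∎

## III. Bound states in one and two dimensions

We restore $U$ and first check Eq. (2). For nearest-neighbor repulsion $V$,

$$
\mathcal E=\Big(\frac U2-dV\Big)|q|^2+\frac V2\sum_{\langle xy\rangle}(q_x+q_y)^2 .
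$$

Let $2dV<U$. Configurations with $|q|^2\ge L$ have large energy. For the others, every lattice line meeting the support contributes at least 2 to the last sum. A charged configuration with $|q|^2\ge3$ therefore has $\mathcal E\ge\frac32U-2dV$.

A neutral configuration with $|q|^2\ge3$ has $|q|^2\ge4$. For $d=1$ this gives $\mathcal E\ge2U-3V$. For $d=2$ the last sum is at least 8: either two lines in each direction meet the support, or the support lies on one line and the transverse lines contribute $2|q|^2$. So $\mathcal E\ge2U-4V$.

For $v=V/|x|^3$, write $v$ as a positive superposition of Gaussians. Jacobi's product formula shows that the lattice Fourier transform is smallest at the zone corner. Its value there is $-m_dV$, where

$$
m_1=\tfrac32\zeta(3),\qquad m_2=(1-2^{-1/2})\Sigma,\qquad \Sigma=\sum_{x\in\mathbb Z^2\setminus0}|x|^{-3}\approx9.03 .
$$

Thus $\mathcal E\ge\frac12(U-m_dV-o(1))|q|^2$, and $2m_dV<U$ suffices. Theorem 1 therefore applies in the following ranges.

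| Interaction | $d=1$ | $d=2$ |
|---|---|---|
| Nearest neighbor | $V<U/3$ | $V<U/4$ |
| Dipolar | $V<0.277\,U$ | $V<0.188\,U$ |

The square-lattice nearest-neighbor range is the whole range assumed in Ref. [2]. Below, $V/U$ stays in a closed subinterval of these ranges, which may include zero, and $t\le t_0U$. All constants are then uniform in $V$ and $K$.

We will use the Birman-Schwinger principle. For $d\le2$, the evaluation functionals have, in the inner product (3), the Gram matrix

$$
\mathcal G(x,y)=\tfrac12[F(x)+F(y)-F(x-y)],\qquad
F(x)=\int\frac{d^dk}{(2\pi)^d}\frac{|e^{ik\cdot x}-1|^2}{\tau(k)}. \tag{13}
$$

The negative eigenvalues of $T_K-v$ are as many as the eigenvalues of $v^{1/2}\mathcal Gv^{1/2}$ exceeding one.

### A. One dimension

For nearest-neighbor repulsion, $T_K-v$ has two degenerate bound states when $V>t_1$, one on each side of the hole [2]. The exact effective Hamiltonian connects the two sides. Put

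$$
\nu=n(n+1),\qquad g=t^2/U,\qquad z=(n+1)e^{iK/2}+ne^{-iK/2},\qquad \theta=\arg z ,
$$

so that $t_1=t|z|$.

**Theorem 2.** *Define*

$$
V_\pm(K)=t_1+g\Big[2\nu\cos K\,(1+2\cos2\theta)-\frac{2\nu-1}6\Big]\pm\frac{t_1^2}{2U}. \tag{14}
$$

*Suppose $|V-V_\pm|>Ct^3/U^2$ for both signs. Then $N(K)=0$ for $V<V_-$, $N(K)=1$ for $V_-<V<V_+$, and $N(K)=2$ for $V>V_+$.*

*Proof.* For $V\ge2t_1$, use Theorem 1. For $V<2t_1$, dropping $V$ from the second-order energy denominators costs $O(t^3/U^2)$.

The generator $[\dot P,P]$ is block off-diagonal through second order in $t$. To this order $A^\xi$ therefore agrees with the usual Schrieffer-Wolff Hamiltonian [14]. The processes with an intermediate state outside the band are as follows.

1. Virtual hops on one bond contribute $-2\nu g$ in the vacuum, $-n(n+2)g/2$ next to a particle, and $-(n^2-1)g/2$ next to a hole. On a bond joining the two defects they contribute $\nu g-(\nu-2)g/3$. The subtraction (8) leaves $-(2\nu-1)g/6$ for an adjacent pair.
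2. Either defect moves two sites, across a site without a defect, with amplitude $-\nu g$.
3. An adjacent pair annihilates and is created again. On a disjoint bond this cancels against the opposite time order. Translation by one site and exchange of the two defects each have amplitude $\nu g$.
4. The particle jumps over the hole, either through the vacuum or through $q=(1,-2,1)$. The total amplitude is $[\nu-(n^2-1)/2]g=(n+1)^2g/2$. Likewise, the hole jumps over the particle with amplitude $[\nu-n(n+2)/2]g=n^2g/2$.

Attach the Bloch phase to the midpoint of the pair. The first-order amplitude for $\rho\to\rho-1$ is then $-tz$, and a gauge transformation makes it $-t_1$. Apart from a constant, three second-order terms remain. Within each half-line, $\rho\to\rho-2$ has amplitude $-2\nu g\cos K\,e^{-2i\theta}$. The sites $\rho=\pm1$ have the extra energy

$$
u_1=g\,[2\nu\cos K-(2\nu-1)/6].
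$$

Finally, $1\to-1$ has amplitude

$$
g\Big[\frac{(n+1)^2}2e^{iK}+\nu+\frac{n^2}2e^{-iK}\Big]e^{-2i\theta}=\frac g2z^2e^{-2i\theta}=\frac{t_1^2}{2U}.
$$

The gauge of Sec. II E differs from this one by a phase $O(t/U)$ per step, which affects what follows only at third order.

In that gauge, let $Q$ be the quadratic form of $h-\Omega+v$. We showed that $|Q-t_1D|\le CgD$. Finitely supported functions are dense, in the norm $D^{1/2}$, among all $\phi$ with $\phi(0)=0$ and $D(\phi)<\infty$. So $Q$ extends to this space.

Write $\phi=\phi_0+\phi_\perp$, where $\phi_0$ equals $\phi(\pm1)$ on the respective half-lines. The two terms are orthogonal for $D$. Minimizing over $\phi_\perp$ therefore changes $Q(\phi_0)$ by only $O(g^2/t)D(\phi_0)$.

A Hermitian convolution kernel $c(x)$ with zero sum contributes $-\sum_{x\ge1}x\operatorname{Re}c(x)$ on a unit step. By Proposition 1, the minimized form in the variables $\phi(\pm1)$ thus has the matrix

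$$
\big(t_1+4\nu g\cos K\cos2\theta+u_1\big)\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{t_1^2}{2U}\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(t^3/U^2).
$$

Since $Q$ is positive on the functions $\phi_\perp$, $N(K)$ is the number of eigenvalues of this matrix below $V$. These eigenvalues are $V_\pm+O(t^3/U^2)$. ∎

At unit filling and $K=0$,

$$
V_-=3t+7t^2/U,\qquad V_+=3t+16t^2/U .
$$

At every momentum there is a window of width $t_1^2/U+O(t^3/U^2)$ with exactly one bound state. The projected model has no such window. This also shows that the order $t/U$ of $\delta$ in Theorem 1 cannot be improved.

The restriction $V<U/3$ is also sharp. For $U/3<V<U/2$, the strings $(1,-1,1,-1)$ and $(-1,1,-1,1)$ have energy $2U-3V<U$. They are analogous to the exciton strings of fermionic chains [15].

Lemma 1 uses only the first inequality in Eq. (2), which still holds. The classical energies below $2U$ belong to a finite set independent of $L$, so the contour argument of Sec. II C applies to each of them. For small $t$, at least four levels at each momentum then stay a fixed distance below $\Omega=U-O(t)$. Equation (4) would allow only two.

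### B. Two dimensions

For nearest-neighbor repulsion, we need $\mathcal G$ only on the four neighbors of the origin. Put $\beta_1=\arctan\sqrt{t_1/t_2}$ and $\beta_2=\pi/2-\beta_1$. The required integrals are known [3]:

$$
F(e_i)=\frac{2\beta_i}{\pi t_i},\qquad
F(2e_i)=\frac{2(2\beta_i-\sin2\beta_i)}{\pi t_i\sin^2\beta_i},\qquad
F(e_1\pm e_2)=\frac2{\pi\sqrt{t_1t_2}} .
$$

The two odd channels have thresholds $V_i=2/F(2e_i)$ for $i=1,2$. The even channels have thresholds $V_3,V_4$ equal to the inverse eigenvalues of

$$
\begin{pmatrix}2F(e_1)-1/V_1&f\\ f&2F(e_2)-1/V_2\end{pmatrix},\qquad f=F(e_1)+F(e_2)-F(e_1+e_2).
$$

These are the hard-core limits of Kornilovitch's conditions. Theorem 1 turns them into a statement about the Mott insulator.

**Corollary 1.** *For every integer filling and every $K$ in the Brillouin zone,*

$$
\#\{i:(1+\delta)V_i<V\}\ \le\ N(K)\ \le\ \#\{i:(1-\delta)V_i<V\}.
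$$

There are thus never more than four bound states, and their number is determined outside four windows of width $O(t^2/U)$. For $t_1=t_2$, the thresholds reduce to the values of Ref. [2]: $t_1$ for the $s$ wave, $\pi t_1/(\pi-2)$ for the two $p$ waves, and $\pi t_1/(4-\pi)$ for the $d$ wave.

### C. The full dipolar tail

Now take $v=V/|x|^3$. On either half of the chain, $\mathcal G(x,y)=\min(|x|,|y|)/t_1$. The squared Hilbert-Schmidt norm of $v^{1/2}\mathcal Gv^{1/2}$ on a half-line is

$$
\frac{V^2}{t_1^2}\Big[\zeta(4)+2\sum_{1\le x<y}\frac1{xy^3}\Big]=\frac{\pi^4}{60}\frac{V^2}{t_1^2},
$$

by Euler's evaluation of the double sum as $\pi^4/360$. In the other direction, a slowly cut-off step function on either half-line has negative energy when $\zeta(3)V>t_1$.

For small $t/U$, Theorem 1 therefore gives $N(K)=0$ for $V\le0.78\,t_1$ and $N(K)\ge2$ for $V\ge0.84\,t_1$.

On the square lattice, take the function equal to one away from the origin, with a logarithmic cutoff. Its kinetic energy tends to $2(t_1+t_2)$ and its potential energy to $-\Sigma V$. For small $t/U$, a bound state thus exists whenever $V\ge2(t_1+t_2)/9$. On the zone diagonals this is less than half the nearest-neighbor threshold.

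At stronger interaction, the tail produces arbitrarily many bound states.

**Corollary 2.** *For $d=1,2$, as $V/t\to\infty$ within the admissible range of $V/U$,*

$$
N(K)=(1+o(1))\,\kappa_d\int\frac{d^dk}{(2\pi)^d}\Big(\frac V{\tau(k)}\Big)^{d/3},\qquad \kappa_1=2,\quad\kappa_2=\pi. \tag{15}
$$

*In one dimension the leading term is $2\,\Gamma(\frac13)\,\Gamma(\frac23)^{-2}\,(V/t_1)^{1/3}$.*

*Proof.* In this limit $\delta\to0$, so by Theorem 1 it suffices to treat $T_K-v$. Weyl laws for such one-body lattice operators are studied in Ref. [16]. We give the bracketing argument for the present case. The hard core changes the count by at most one.

Let $\rho_0=(V/t)^{1/3}$ and fix a large $M$. Tile the region $|\rho|_\infty\le M\rho_0$ by boxes of side $s$, with $1\ll s\ll\rho_0$. The potential is asymptotically constant in each box, except on $o(\rho_0^d)$ sites near the origin, each of which changes the count by at most one. The Dirichlet and Neumann counts are then Riemann sums for the phase-space volume of $\{\tau(k)<V|\rho|^{-3}\}$ over this region. Letting $M\to\infty$ gives the lower bound in Eq. (15).

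For the upper bound, apply Eq. (11), with $\sigma=\frac12$ if $d=2$. It shows that the potential beyond radius $\rho_0^7$ is at most $o(1)T_K$.

Tile each remaining dyadic shell of inner radius $r$ by Neumann boxes with sides comparable to, and at most, $\min\{r,(r/\rho_0)^{3/2}\}$. The second Neumann eigenvalue of each box exceeds the potential there, so each box contributes at most one state. The total number of these boxes is $O(M^{-d/2}\rho_0^d+\log\rho_0)$. Letting $M\to\infty$ completes the proof. ∎

### D. Remarks on observation

Bragg spectroscopy was proposed in Ref. [2] as a probe of these states. Our results change the spectrum that such an experiment should be compared with. On the nearest-neighbor chain, the two branches leave the continuum at different values of $V$. The dipolar tail lowers the first threshold and adds further branches. In addition, the one-dimensional ratio $V/U=0.4$ suggested in Ref. [2] exceeds $1/3$, so two-pair strings also lie below the continuum at small hopping.

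We have not calculated the Bragg weights or a numerical value of $t_0$. The theorems therefore do not certify a particular experimental value of $t/U$.

## IV. Summary

We have constructed the exact particle-hole Hamiltonian of the extended Bose-Hubbard Mott insulator by a convergent expansion, with unbounded occupations and dipolar interactions. Its difference from the projected model, after subtracting the exact continuum edge, is bounded by $O(t/U)$ times the relative kinetic energy. This determines the number of bound states in the thermodynamic limit, except in narrow windows around the thresholds.

For nearest-neighbor repulsion the result covers $V<U/4$ on the square lattice and the sharp range $V<U/3$ on the chain, where the thresholds split according to Eq. (14). With the full dipolar interaction, the number of bound states is finite and obeys Eq. (15).
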